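\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\A}{\mathbb A}
\renewcommand{\P}{\mathbb P}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\tors}{\mathrm{tors}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\title[Jannsen's cycle map on rational surfaces]
{Jannsen's cycle map on rational surfaces,\\ by way of a quadric}
\author{Claude}
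\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colliot-Th\'el\`ene and Scavia proved that Jannsen's cycle map
$CH^2(X)\to H^4_{\cont}(X,\Z_2(2))$ can kill a nonzero $2$-torsion class on a
geometrically rational surface over a finitely generated field. We give a proof
which uses neither algebraic $K$-theory nor motivic cohomology, and which works
over $F(t)$ for every totally imaginary number field $F$. The class is the
difference of two explicit points of degree $2$ on a Ch\^atelet surface, and it
is pulled back from a quadric threefold.

Their comparison theorem for two secondary cycle maps is then no longer needed
for the example. We give it a separate short proof in an appendix.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over a finitely generated field $k$, and
let $\ell$ be a prime invertible in $k$. Several recent papers ask whether a
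nonzero $\ell$-primary torsion class can lie in the kernel of Jannsen's cycle map
\cite{Jan88}
\[
\cl\colon CH^i(X)\to H^{2i}_{\cont}(X,\Z_\ell(i)).
\]
It can, as the following results show.

(a) Scavia and Suzuki \cite{SS22} found examples with $i=3$ and with $i=2$. Among
the latter is a quadric of dimension $3$ over $F(t)$, where $F$ is a totally
imaginary number field \cite[Thm.~1.5]{SS22}. Its torsion class is due to
Karpenko \cite{Kar91}.

(b) Alexandrou and Schreieder \cite[Cor.~1.4]{AS22} found examples with
$i=\dim X$ in every dimension at least $3$.

(c) Colliot-Th\'el\`ene and Scavia \cite[Thm.~5.3]{CTSc22} settled the case of
surfaces. For each prime $p\ge5$ with $p\equiv-1\pmod 3$, they found a
geometrically rational surface over $\Q(\sqrt{-p})(t)$ for which the kernel,
with $i=\ell=2$, contains an element of order $2$.

The proof of (c) goes through a $K$-theoretic map $\Phi$ introduced by Bloch
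\cite{Blo81}. Colliot-Th\'el\`ene and Sansuc had computed $\Ker\Phi$ for conic
bundles \cite{CTS81} and had shown that it can be nonzero \cite{CTS83}. The main
work in \cite{CTSc22} is a comparison theorem: on $\ell$-primary torsion,
$\Ker\Phi$ is isomorphic to the kernel of a secondary map $\Theta$ derived from
$\cl$. This is proved with Lichtenbaum's complex and a computation on
Cartan--Eilenberg resolutions. Kahn \cite{Kah23} has since revisited (a), (b)
and (c) by means of \'etale motivic cohomology, and has recast parts of
\cite{CTSc22} more concisely.

\medskip

We prove (c) without $\Phi$, without the comparison theorem and without the
Merkurjev--Suslin theorem (Theorem~\ref{main}). Over all the fields in (c) one
can take the surface
\begin{equation}\label{explicit}
x^2-ty^2=2s^2(s-1)^2+3(2-s^2).
\end{equation}
The quartic on the right is chosen to have two properties. First, the surface
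maps to a quadric threefold $Q$, and our zero-cycle is the pull-back of a
$2$-torsion class on $Q$. Its cycle class vanishes because
$H^4_{\cont}(Q,\Z_2(2))$ is torsion-free. Second, the values of the quartic at
$s=\infty,0,1$ have a square as their product. If the zero-cycle were trivial,
these three points would give three relations in $H^3(k,\Z/2)$, whose sum is the
false relation $(2)\cup(3)\cup(t)=0$.

We also reprove the comparison theorem in its full generality, as an equality
between the two kernels (Theorem~\ref{comparison}). Both maps turn out to be
images of one Galois cohomology class under two isomorphisms of coefficients.

Several ideas are borrowed. The torsion-freeness argument on $Q$ is that of
\cite{SS22}. Detecting a zero-cycle on a conic bundle by pushing it to $\P^1$ and
working modulo norms from splitting fields is the method of \cite{Blo81} and
\cite{CTS81}; we need only its easy direction, which we prove. The examples taken
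from \cite{CTS83} in \cite{CTSc22} are also Ch\^atelet surfaces. What we add is
the morphism to $Q$ and the choice of the quartic. The appendix follows
\cite{CTSc22} in reducing a weight two motivic complex modulo $\ell^r$, and
follows \cite{Kah23} in using Bloch's complex. We have not been able to consult
\cite{CTS83} or the final sections of \cite{Kah23}, and we claim no priority for
the equality of the kernels.

\medskip

The paper is arranged as follows.

In \S\ref{cont} we prove two facts on continuous Galois cohomology.

In \S\ref{codim2} we recall the maps $\Phi$ and $\Theta$, state the comparison
theorem, and deduce the injectivity criteria of \cite{CTSc22}.

In \S\ref{quadric} we treat the quadric, and in \S\ref{conic} the surface. These
two sections, with \S\ref{cont}, contain the whole proof of (c). They do not
depend on \S\ref{codim2} or on the appendix, where the comparison theorem is
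proved.

The questions over number fields raised in \cite{CTSc22} are not addressed here.

\medskip

\emph{Notation.} All fields have characteristic zero. We write $k_s$ for an
algebraic closure of $k$, $G$ for its Galois group, and $X^s=X\times_kk_s$. For
an abelian group $M$, we write ${}_nM$ for its $n$-torsion and $M\{\ell\}$ for
its $\ell$-primary torsion. For $a_1,\dots,a_j\in k^*$, the symbol
$(a_1,\dots,a_j)\in H^j(k,\Z/2)$ is the cup product of their square classes. It
is symmetric and multilinear. One has $(a,b)=0$ exactly when $b$ is a norm from
$k(\sqrt a)$; in particular $(a,-a)=0$. The map $\cl$ commutes with pull-backs
and products, and lifts the cycle maps with finite coefficients \cite{Jan88}. We
use the Hochschild--Serre spectral sequence \cite[Thm.~3.3, Cor.~3.4]{Jan88}
\begin{equation}\label{HS}
E_2^{p,q}=H^p_{\cont}(k,H^q(X^s,\Z_\ell(2)))\Longrightarrow
H^{p+q}_{\cont}(X,\Z_\ell(2)).
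\end{equation}

\section{Tori and continuous cohomology}\label{cont}

The facts below are known; see \cite[\S2]{CTSc22}. We include their proofs.

\begin{lemma}\label{ML}
Let $k$ be a field and $\ell$ a prime.

{\rm(a)} For every $k$-torus $T$ one has
$H^2_{\cont}(k,\varprojlim{}_{\ell^r}T)=\varprojlim H^2(k,{}_{\ell^r}T)$.
In particular, $H^2_{\cont}(k,\Z_\ell(1))$ is torsion-free.

{\rm(b)} If $\cd_\ell(k)\le3$, then $H^4_{\cont}(k,\Z_\ell(2))=0$.
\end{lemma}

\begin{proof}
For an inverse system $(M_r)$ of finite $G$-modules there is an exact sequence
\cite[Thm.~2.7.5]{NSW08}
\[
0\to{\varprojlim}^1H^{i-1}(k,M_r)\to H^i_{\cont}(k,\varprojlim M_r)\to
\varprojlim H^i(k,M_r)\to0 .
\]

(a) Consider the Kummer sequences
\[
0\to T(k)/\ell^r\to H^1(k,{}_{\ell^r}T)\to{}_{\ell^r}H^1(k,T)\to0 .
\]
On the left the transition maps are surjective. On the right they are
multiplication by $\ell$, and $H^1(k,T)$ has finite exponent. So $\varprojlim^1$
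vanishes on both sides, hence in the middle. For $T=\mathbb G_m$ we obtain the
Tate module of $\Br(k)$, which is torsion-free.

(b) The groups $H^4(k,\mu_{\ell^r}^{\otimes2})$ vanish. Consequently the
transition maps between the groups $H^3(k,\mu_{\ell^r}^{\otimes2})$ are
surjective, and their $\varprojlim^1$ vanishes too.
\end{proof}

\section{Torsion cycles of codimension two}\label{codim2}

In this section $X/k$ is smooth, projective and geometrically connected, and
satisfies the hypothesis called (H4) in \cite{CTSc22}:
\begin{itemize}
\item[(H)] $H^1(X,\mathcal O_X)=H^2(X,\mathcal O_X)=0$ and, for every prime
$\ell$, one has $H^3(X^s,\Q_\ell)=0$ and the groups $H^i(X^s,\Z_\ell)$ with
$i\le4$ are torsion-free.
\end{itemize}
Then $\Pic(X^s)$ is a lattice, $\Br(X^s)=0$, and $X^s$ has no cohomology in
degrees $1$ and $3$, with finite or $\ell$-adic coefficients. Let $S$ be the
$k$-torus with $S(k_s)=\Pic(X^s)\otimes k_s^*$. The Kummer sequence gives
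\begin{equation}\label{kummer}
H^2(X^s,\mu_n^{\otimes2})={}_nS .
\end{equation}

\subsection{The map coming from \texorpdfstring{$K$}{K}-theory}
Let $M=H^1(X^s,\mathcal K_2)$ be the middle cohomology of the Gersten complex
\begin{equation}\label{gersten}
K_2(k_s(X))\longrightarrow\bigoplus_{x\in(X^s)^{(1)}}k_s(x)^*
\xrightarrow{\ \dv\ }\bigoplus_{x\in(X^s)^{(2)}}\Z .
\end{equation}
The definition of $\Phi$ rests on two classical consequences of (H). The group
$CH^2(X^s)$ is torsion-free \cite[\S18]{MS82}, and the natural map $S(k_s)\to M$
has uniquely divisible kernel and cokernel \cite[Thm.~2.12]{CTR85}. Since
$S(k_s)$ is divisible and $H^1(k,S)$ has finite exponent, it follows that
\begin{equation}\label{SM}
M\text{ is divisible},\qquad {}_nS\simeq{}_nM,\qquad H^1(k,S)\simeq H^1(k,M).
\end{equation}
A cycle $z$ representing a class in $CH^2(X)_{\tors}$ can be written $\dv(\xi)$
on $X^s$. The cocycle $\sigma\mapsto\sigma\xi-\xi$ defines the map
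\cite[Prop.~3.6]{CTR85}
\[
\Phi\colon CH^2(X)_{\tors}\to H^1(k,M)=H^1(k,S).
\]

\subsection{The map coming from continuous cohomology}
For $z\in CH^2(X)_{\tors}$, the class $\cl(z)$ lies in the kernel
$H^4_{\cont}(X,\Z_\ell(2))^0$ of the restriction to $X^s$, because
$H^4(X^s,\Z_\ell(2))$ is torsion-free. From \eqref{HS} we get an exact sequence
\begin{equation}\label{edge}
H^4_{\cont}(k,\Z_\ell(2))\to H^4_{\cont}(X,\Z_\ell(2))^0\to
H^2_{\cont}(k,H^2(X^s,\Z_\ell(2))).
\end{equation}
Let $\Theta(z)$ be the image of $\cl(z)$ in the last group. For $n=\ell^r$, the
same construction with finite coefficients gives its reduction
$\Theta_n(z)\in H^2(k,H^2(X^s,\mu_n^{\otimes2}))$.

\subsection{Comparison of the two maps}
The next theorem contains \cite[Thm.~4.8]{CTSc22}, and its corollary contains
\cite[Thms.~4.10 and~4.11]{CTSc22}.

\begin{thm}\label{comparison}
Under {\rm(H)}, the subgroups $\Ker(\Theta)\{\ell\}$ and $\Ker(\Phi)\{\ell\}$ of
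$CH^2(X)$ are equal.
\end{thm}

The proof is in the appendix.

\begin{cor}
Assume {\rm(H)}, and consider $\cl$ on $CH^2(X)$.

{\rm(a)} If $X$ has a zero-cycle of degree $1$, or if $\cd(k)\le3$, then
$\Ker(\cl)\{\ell\}=\Ker(\Phi)\{\ell\}$.

{\rm(b)} If $X$ has a zero-cycle of degree $1$, or if $\cd(k)\le2$, then
$\Ker(\cl)\{\ell\}=0$.
\end{cor}

\begin{proof}
(a) We must show that $\Theta(z)=0$ implies $\cl(z)=0$. By \eqref{edge},
$\cl(z)$ comes from some $\gamma\in H^4_{\cont}(k,\Z_\ell(2))$. If $\cd(k)\le3$,
apply Lemma~\ref{ML}(b). In the other case, move a zero-cycle of degree $1$ away
from the support of $z$. The class $\gamma$ vanishes at each of its points, so
$\gamma=0$ by corestriction.

(b) By \cite[Thm.~1.8, Prop.~3.6]{CTR85} and \cite[Thm.~3.1, Cor.~2]{Kah93},
$\Ker\Phi$ is a quotient of $\Ker[H^3(k,\Q/\Z(2))\to H^3(k(X),\Q/\Z(2))]$.
Either hypothesis makes this group zero. Now use (a).
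\end{proof}

\section{Quadrics of dimension three}\label{quadric}

Let $a,b,c\in k^*$, with $a$ not a square, and put $k'=k(\sqrt a)$. Let
$Q\subset\P^4_k$ be the smooth quadric
\[
x_0^2-ax_1^2+b(x_2^2-ax_3^2)=cx_4^2 .
\]
It contains a conic $\Gamma$ defined over $k$ and a line $L$ defined over $k'$:
\[
\Gamma:\ x_3=x_4=0,\qquad\quad L:\ x_0-\sqrt a\,x_1=x_2-\sqrt a\,x_3=x_4=0 .
\]
Put $\zeta=N_{k'/k}[L]-[\Gamma]\in CH^2(Q)$.

\begin{prop}\label{zeta}
One has $2\zeta=0$. If $\cd_2(k)\le3$, then $\cl(\zeta)=0$ in
$H^4_{\cont}(Q,\Z_2(2))$.
\end{prop}

\begin{proof}
The plane $x_0-\sqrt a\,x_1=x_2-\sqrt a\,x_3=0$ cuts out $2L$ on $Q_{k'}$. As
$\Gamma$ is also a plane section, $2[L]=[\Gamma_{k'}]$. Taking norms gives
$2\zeta=0$.

It remains to see that $H^4_{\cont}(Q,\Z_2(2))$ is torsion-free. For
$q=0,\dots,4$, the $G$-modules $H^q(Q^s,\Z_2(2))$ are
$\Z_2(2),\,0,\,\Z_2(1),\,0,\,\Z_2$. So \eqref{HS} has three terms of total
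degree $4$ to consider. The term $E_\infty^{4,0}$ is zero by Lemma~\ref{ML}(b).
Since $E_2^{0,3}=0$, the term $E_\infty^{2,2}$ is a subgroup of
$H^2_{\cont}(k,\Z_2(1))$, which is torsion-free by Lemma~\ref{ML}(a). The term
$E_\infty^{0,4}$ is a subgroup of $\Z_2$.
\end{proof}

\section{Conic bundles over the projective line}\label{conic}

Let $a,b,c\in k^*$ satisfy
\begin{equation}\label{hyp}
a=u^2+v^2\ \text{ with }u,v\in k,\qquad (a,b,c)\ne0\ \text{ in }H^3(k,\Z/2).
\end{equation}
Then $a$ is not a square, so $uv\ne0$. Moreover $(a,a)=(a,-1)=0$. Put
\[
g(s)=a-s^2,\qquad P(s)=as^2(s-u)^2+b(a-s^2).
\]
Both polynomials have even degree. Their leading coefficients and their values at
$0$ and $u$ are as follows.
\begin{equation}\label{table}
\begin{array}{c|ccc}
s&\infty&0&u\\ \hline
g&-1&a&v^2\\
P&a&ab&bv^2
\end{array}
\end{equation}

\begin{lemma}\label{separable}
The quartic $P$ is separable.
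\end{lemma}

\begin{proof}
A root $s_0\in k$ would give $b\in a(s_0^2-a)k^{*2}$, hence $(a,b)=0$, contrary
to \eqref{hyp}. So if $P$ had a multiple root, it would be $a$ times the square
of a quadratic polynomial. Then $P(0)P(u)=ab^2v^2$ would be a square, which it
is not.
\end{proof}

Let $\pi\colon X\to\P^1_k$ be the Ch\^atelet surface obtained by gluing the two
surfaces
\[
x^2-cy^2=P(s)\,w^2,\qquad\quad x^2-cy^2=s_1^4P(1/s_1)\,w_1^2
\]
in $\P^2\times\A^1$ along $s_1=1/s$, $w_1=s^2w$. It is a closed subscheme of a
$\P^2$-bundle over $\P^1_k$, hence projective, and it is smooth by
Lemma~\ref{separable}. It becomes rational over $k(\sqrt c)$, where $x^2-cy^2$
factors. The formulas
\[
\varphi=\bigl(x:ws(s-u):ws:w:y\bigr)=\bigl(x:w_1(1-us_1):w_1s_1:w_1s_1^2:y\bigr)
\]
define a morphism $\varphi\colon X\to Q$ to the quadric of \S\ref{quadric}.

Consider the two $k'$-points of $X$ given by
\begin{align*}
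A'&:\quad s=\sqrt a,\quad (x:y:w)=\bigl(a(\sqrt a-u):0:1\bigr),\\
B'&:\quad s_1=0,\quad (x:y:w_1)=(\sqrt a:0:1).
\end{align*}
They define closed points $A$ and $B$ of degree $2$. Put $z=A-B$. Since
$\pi_*A$ is the closed point $s^2=a$ and $\pi_*B=2\infty$, we have an equality of
cycles
\begin{equation}\label{push}
\pi_*z=\dv(g).
\end{equation}

\begin{lemma}\label{pullback}
In $CH^2(X)$ one has $z=\varphi^*\zeta$.
\end{lemma}

\begin{proof}
The preimages of $L$ and $\Gamma$ lie in the curve $y=0$, along which we may set
$w=1$ in the first chart and $w_1=1$ in the second. The equation
$x_2=\sqrt a\,x_3$ becomes $s=\sqrt a$, respectively $s_1(1-\sqrt a\,s_1)=0$, and
$x_0=\sqrt a\,x_1$ then determines $x$. So the scheme $\varphi^{-1}(L)$ consists
of the reduced points $A'$ and $B'$. The scheme $\varphi^{-1}(\Gamma)$ is given
by $y=s_1^2=0$, and its cycle is $2B$. Hence $\varphi^*\zeta=(A+B)-2B$.
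\end{proof}

\begin{prop}\label{nonzero}
The class of $z$ in $CH^2(X)$ is not zero.
\end{prop}

\begin{proof}
Suppose that $z=\sum_j\dv(f_j)$, where $f_j$ is a rational function on an
integral curve $C_j\subset X$. Let $f\in k(s)^*$ be the product of the norms
$N_{k(C_j)/k(s)}(f_j)$, taken over the curves which dominate $\P^1_k$. Then
$\pi_*z=\dv(f)$ \cite[Prop.~1.4]{Ful98}. By \eqref{push}, $f=eg$ for some
$e\in k^*$.

For each of these curves the generic fibre of $\pi$ has a point over $k(C_j)$,
so $(P,c)$ vanishes over $k(C_j)$. The projection formula gives
\[
(eg,P,c)=0\quad\text{in }H^3(k(s),\Z/2).
\]
Pass to the completions of $k(s)$ at $\infty$, $0$ and $u$. There $g$ and $P$
agree, up to squares, with the constants in \eqref{table}. The cohomology of $k$
injects into that of a Laurent series field over $k$, so
\[
(-e,a,c)=0,\qquad(ea,ab,c)=0,\qquad(e,b,c)=0\qquad\text{in }H^3(k,\Z/2).
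\]
Add these three relations. The terms in $e$ cancel, because $a\cdot ab\cdot b$ is
a square. What remains is
\[
0=(-1,a,c)+(a,ab,c)=(a,-ab,c)=(a,b,c),
\]
which contradicts \eqref{hyp}.
\end{proof}

\begin{thm}\label{general}
Let $k$ be a field with $\cd_2(k)\le3$, and let $a,b,c$ satisfy \eqref{hyp}. The
smooth, projective, geometrically rational surface $X$ has no rational point.
The class $z\in CH^2(X)$ has order $2$, and $\cl(z)=0$ in
$H^4_{\cont}(X,\Z_2(2))$.
\end{thm}

\begin{proof}
Proposition~\ref{zeta} and Lemma~\ref{pullback} give $2z=0$ and
$\cl(z)=\varphi^*\cl(\zeta)=0$. Proposition~\ref{nonzero} gives $z\ne0$.

A rational point of $X$ would give one of $Q$. Then the quaternion algebra with
class $(a,-b)=(a,b)$ would either be split or have $c$ as a reduced norm. In both
cases $(a,b,c)=0$, which is excluded.
\end{proof}

\begin{thm}\label{main}
Let $F$ be a totally imaginary number field. The field $k=F(t)$ has cohomological
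dimension $3$, and there is a smooth, projective, geometrically rational surface
$X/k$, without rational point, such that the kernel of
\[
\cl\colon CH^2(X)\to H^4_{\cont}(X,\Z_2(2))
\]
contains an element of order $2$. If $F=\Q(\sqrt{-p})$ with $p\ge5$ prime and
$p\equiv-1\pmod3$, one can take the Ch\^atelet surface with affine equation
\eqref{explicit}.
\end{thm}

\begin{proof}
One has $\cd(F)\le2$, hence $\cd(k)\le3$ \cite[II.4.2, II.4.4]{Ser97}. Choose a
prime number $a\equiv1\pmod4$ which is not a square in $F$; it is a sum of two
squares. Let $b\in F^*$ be a uniformizer at a finite place which is inert in
$F(\sqrt a)$. Then $b$ is not a norm from $F(\sqrt a)$, so $(a,b)\ne0$ over $F$.
This class is the residue of $(a,b,t)$ at $t=0$. Hence $(a,b,t)\ne0$ and
$\cd(k)=3$, and Theorem~\ref{general} applies with $c=t$.

If $p\equiv-1\pmod 3$, then $\Q(\sqrt{-p})$ embeds in $\Q_3$, where $(2,3)\ne0$.
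So we may take $u=v=1$, $a=2$ and $b=3$ instead.
\end{proof}

\begin{rmk}
As in \cite{CTSc22}, one obtains examples in each dimension $d\ge2$. Let
$q\colon X\times\P^{d-2}\to X$ be the projection and $h$ the hyperplane class.
The classes $q^*z$ and $q^*z\cdot h^{d-2}$, of codimensions $2$ and $d$, are
killed by $2$ and by $\cl$. Both are nonzero, since
$q_*(q^*z\cdot h^{d-2})=z$.
\end{rmk}

\appendix

\section{The two secondary cycle maps}

We return to the hypotheses and notation of \S\ref{codim2}. We work in the
derived category of discrete $G$-modules. For a complex $K$ we put
$H^i(k,K)=\operatorname{Hom}(\Z,K[i])$ and $K/n=K\otimes^L\Z/n$. There are
natural exact sequences
\begin{equation}\label{uc}
0\to H^i(K)/n\to H^i(K/n)\to{}_nH^{i+1}(K)\to0 .
\end{equation}

\subsection{Bloch's complex}
Let $C$ be Bloch's complex of codimension $2$ cycles on $X^s$ \cite{Blo86}, with
$C^i=z^2(X^s,4-i)$ and differential $\partial$. Its last term $C^4$ is the group
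of codimension $2$ cycles on $X^s$. We use two standard properties, which hold
without hypothesis (H).

\smallskip

(B1) Every cycle in $C^3$ lies over a divisor of $X^s$. Restriction to the points
of codimension $1$ gives a $G$-equivariant map
\[
\nu\colon C^3\to\bigoplus_{x\in(X^s)^{(1)}}CH^1(k_s(x),1)
=\bigoplus_{x\in(X^s)^{(1)}}k_s(x)^*
\]
with $\dv\circ\,\nu=\partial$, and $\nu$ induces an isomorphism
$H^3(C)\simeq M$. This is the edge isomorphism of the coniveau spectral sequence
of $C$ (\cite[\S10]{Blo86}, \cite{Blo94}; see also \cite[\S2]{Lan91}). Indeed,
the displayed sum is the only nonzero $E_1$-term of total degree $3$, and its row
is the complex \eqref{gersten}.

\smallskip

(B2) Let $p\colon X\to\Spec k$ be the structure map and
$E=Rp_*\mu_n^{\otimes2}$. The \'etale cycle map of Geisser and Levine \cite{GL01}
gives a morphism $\rho\colon C/n\to E$. For a codimension $2$ cycle $z$ on $X$,
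the composite $\Z[-4]\xrightarrow{z}C\to C/n\to E$ is the usual cycle class
$\cl_n(z)\in H^4(X,\mu_n^{\otimes2})$. By the Merkurjev--Suslin theorem
\cite{MS82} and \cite[Thm.~1.1, Cor.~1.2]{GL01}, $\rho$ induces an isomorphism
on $H^2$.

\subsection{Proof of Theorem \ref{comparison}}

\begin{prop}\label{finite}
Let $n=\ell^r$ and $z\in CH^2(X)_{\tors}$. Then $\Theta_n(z)=0$ if and only if
$\Phi(z)\in nH^1(k,M)$.
\end{prop}

\begin{proof}
Let $D\subset C$ be the subcomplex obtained by replacing $C^4$ with
$\partial C^3$. A cycle representing $z$ is rationally trivial on $X^s$. It
therefore lies in $(D^4)^G$ and defines a class $[z]\in H^4(k,D)$.

The top cohomology of $D$ is $H^3(D)=M$, so truncation gives a morphism
$\lambda\colon D\to M[-3]$. Up to sign, $\lambda[z]\in H^1(k,M)$ is the boundary
of $z$ for the exact sequence
\[
0\to M\to C^3/\partial C^2\to\partial C^3\to0 .
\]
If $z=\partial\eta$, this boundary is the cocycle $\sigma\mapsto\sigma\eta-\eta$.
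Taking $\xi=\nu(\eta)$ in the definition of $\Phi$, we find
$\lambda[z]=\pm\Phi(z)$.

Now reduce modulo $n$. As $M$ is divisible, \eqref{uc} shows that $D/n$ has no
cohomology in degrees $>2$, and that $M[-3]/n={}_nM[-2]$. So $\rho$ and $\lambda$
give two morphisms
\begin{equation}\label{roof}
\tau_{\le2}E\longleftarrow D/n\longrightarrow{}_nM[-2].
\end{equation}
On $H^2$ they induce maps
\[
H^2(X^s,\mu_n^{\otimes2})\xleftarrow{\ \alpha\ }H^2(D/n)
\xrightarrow{\ \beta\ }{}_nM .
\]
The map $\alpha$ is bijective by (B2), since $H^2(D/n)=H^2(C/n)$. The map $\beta$
is surjective by \eqref{uc}. The two outer groups have the same finite order, by
\eqref{kummer} and \eqref{SM}, so $\beta$ is bijective too.

For a complex $K$ without cohomology in degrees $>2$, the truncation
$K\to H^2(K)[-2]$ gives a map $H^4(k,K)\to H^2(k,H^2(K))$, natural in $K$. Let
$\omega\in H^2(k,H^2(D/n))$ be the class obtained in this way from the reduction
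of $[z]$. We apply naturality to the two arrows of \eqref{roof}.

On the left, $[z]$ maps to a lift of $\cl_n(z)$ to $H^4(k,\tau_{\le2}E)$. The
Hochschild--Serre spectral sequence is the one attached to the truncations of
$E$, so
\[
\alpha_*\omega=\pm\Theta_n(z).
\]
On the right, the reduction $M[-3]\to M[-3]/n={}_nM[-2]$ induces, up to sign, the
boundary map $\delta\colon H^1(k,M)\to H^2(k,{}_nM)$ of the sequence
$0\to{}_nM\to M\xrightarrow{n}M\to0$. So
\[
\beta_*\omega=\pm\delta\Phi(z).
\]
Since $\alpha$ and $\beta$ are isomorphisms, $\Theta_n(z)$ vanishes exactly when
$\Phi(z)$ lies in $\Ker\delta=nH^1(k,M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{comparison}]
Let $z\in CH^2(X)\{\ell\}$. By \eqref{kummer} and Lemma~\ref{ML}(a),
$\Theta(z)=0$ if and only if $\Theta_{\ell^r}(z)=0$ for all $r$. By
Proposition~\ref{finite}, this says that $\Phi(z)$ is divisible by every power of
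$\ell$. As $\Phi(z)$ is an $\ell$-primary element of the group $H^1(k,S)$, which
has finite exponent, this is equivalent to $\Phi(z)=0$.
\end{proof}

\end{document}
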